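\documentclass[final,1p]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\par\medskip\noindent\textbf{Proof}\enspace}{\par\medskip}
\newenvironment{definition}{\par\medskip\noindent\textbf{Definition}\enspace}{\par\medskip}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\wrt}{\mathsf{wr}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\band}{\mathbin{\&}}
\newcommand{\bor}{\mathbin{|}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\begin{frontmatter}

\title{Tight Lower Bounds for Broadword Computation via Cascades of Storage Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ones in an $n$-bit word can be counted with $O(\log n)$ additions, shifts and Boolean operations. The best lower bound has been $\Omega(\log n/\log\log n)$, inherited from circuit complexity, and Knuth posed the gap as a research problem. In this paper we close it: even the parity of a word requires $\Omega(\log n)$ steps. This holds on a word RAM with arbitrary constants, branching, variable shifts and indirect addressing. Given a precomputed table of $2^a$ words, both problems have complexity $\Theta(1+\log(n/a))$.

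The proof interprets programs by cascades of one-bit storage cells, and bounds the quantum adversary value of such cascades by an elementary recursion. The same interpretation answers two further questions of Knuth. Extracting the most significant bit takes $\Theta(\log\log n)$ steps, and shifting a typical constant by a variable amount takes $\Theta(\log n)$ steps of a straight-line program with fixed shifts.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A machine instruction acts on all $n$ bits of a word at once, and much of the theory of integer sorting and searching rests on exploiting this parallelism \cite{FW,Hag}. Its extent depends on the instruction set. With multiplication, the leftmost one of a word can be found in constant time \cite{FW}, and its ones can be counted in $O(\log^* n)$ steps \cite{Pet1}. However, multiplication has no circuits of constant depth and polynomial size, so it is natural to ask what can be done with addition, subtraction, shifts and Boolean operations alone.

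Knuth \cite[Section 7.1.3]{Knu} studies this instruction set in two forms: \emph{broadword chains}, which are straight-line programs shifting only by constant amounts, and the \emph{basic RAM}, which can also branch and shift by computed amounts. Write $\nu x$ for the number of ones in a word $x$, and $\lambda x$ for the position of its leftmost one. His research exercises include the following questions.\footnote{See Exercises 126--130 of that section. The questions are paraphrased from memory, and no proof below depends on their wording or numbering.}
\begin{enumerate}[(Q1)]
\item Can the parity $\nu x \bmod 2$ be computed in $O(\log n/\log\log n)$ broadword steps?
\item Does \emph{sideways addition}, the computation of $\nu x$, need $\Omega(\log n)$ broadword steps?
\item Does extracting the most significant bit, $x \mapsto 2^{\lambda x}$, need $\Omega(\log\log n)$ steps on a basic RAM?
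\item Is there a constant word $c$ for which $x \mapsto c \ll x$ needs $\Omega(\log n)$ broadword steps?
\end{enumerate}

We show that the answer to the first question is no, and that the answer to the other three is yes. In each case the lower bound matches a known algorithm up to a constant factor. All of the proofs begin by viewing an addition as a stateful process. It scans its operands from the low end, and keeps its carry in a storage cell which is either overwritten or left alone at each position.

\subsection{Related Work}

The closest earlier work is that of Brodnik, Miltersen and Munro \cite{BMM}, of which Knuth gives an account. They obtain tight bounds of $\Theta(\log n)$ for reversing a word and $\Theta(\log\log n)$ for computing the index $\lambda x$. The latter does not decide (Q3). Indeed, the index of the \emph{rightmost} one is just as hard to compute, although that bit is extracted in constant time by $x \band -x$. Like those arguments, ours keep track of the offsets by which the input has been shifted.

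For parity and sideways addition, the previous lower bound was $\Omega(\log n/\log\log n)$: see \cite[Exercise 7.1.3--127]{Knu} and the table in \cite{Pet2}. It is obtained by replacing each instruction with a constant-depth circuit and applying H{\aa}stad's theorem \cite{Has}. Parity does have polynomial-size circuits of that depth, so this method can go no further. Nor is it enough to count shifts, since Petersen \cite{Pet1} computes parity in $O(\log n)$ steps without any.

The description of carries by the operations set, reset and propagate is classical \cite{CFL}. Bergeron and Hamel \cite{BH} and Serre \cite{Ser} relate bit-vector programs to cascades of reset automata and to temporal logic, and hence to star-free languages. Aaronson, Grier and Schaeffer \cite{AGS} showed that each fixed star-free language has quantum query complexity $\widetilde O(\sqrt n)$, and noted that this applies to a single addition. Lee and Santha \cite{LS} study how such bounds depend on the size of the monoid. These results do not suffice here, because our automata grow with $n$, and losing a factor of $\log n$ for each instruction would again give $\log n/\log\log n$.

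We work with the adversary bound in the form given by Lee, Mittal, Reichardt, \v{S}palek and Szegedy \cite{LMRSS}. Its composition rules are known \cite{Rei,LMRSS}, and we use them in a divide-and-conquer recurrence in the manner of Childs, Kothari, Kovacs-Deak, Sundaram and Wang \cite{CKKSW}. Adversary bounds were applied to classical formula size in \cite{LLS}. Rossman \cite{Ros} removes a similar factor of $\log\log n$ for unbounded fan-in formulas of polynomial size, using random restrictions. The direct unfolding of a $t$-step program into a formula has size $n^{O(t)}$, which is too large for his theorem to help.

\subsection{Contribution}

Our main result is that parity and sideways addition require more than $\frac1{17}\log_2 n$ steps for large $n$. Programs may depend arbitrarily on $n$, and may consult a table of $2^{\sqrt n}$ words. More generally, we determine the complexity of both problems for every table size (Theorem \ref{thm:count}). The method also gives tight bounds for majority and for divisibility by a fixed odd number, and an average-case bound for parity.

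The central technical result is that a cascade of storage cells of depth $d$, running for $2^\ell$ steps, has adversary value at most $7^d\binom{d+\ell}{d}2^{\ell/2}$ (Theorem \ref{thm:cascade}). The overhead beyond $2^{\ell/2}$ is a binomial coefficient, rather than a power of $\ell$, and so remains a small power of $2^\ell$ when $d$ is a small multiple of $\ell$. We prove all the properties of the adversary value needed for the worst-case bounds, so no knowledge of quantum computation is assumed.

Questions (Q3) and (Q4) are answered in Theorems \ref{thm:msb} and \ref{thm:shift}. Both use the fact that a shallow cascade has few states. For (Q3), we construct inputs which are hard at many scales simultaneously, so that the scale can be chosen after the program has committed to its shifts.

\section{Words and Programs}

Logarithms are to base 2, and $[\phi]$ is 1 if $\phi$ holds and 0 otherwise. Fix $n \geq 4$. A \emph{word} is an integer $x$ with $0 \leq x < 2^n$, which we identify with its sequence of bits $x_0,\ldots,x_{n-1}$, least significant first. We set $x_p = 0$ for all other integers $p$.

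\subsection{The Machine}

\begin{definition}
A \emph{program} is a finite list of instructions, acting on finitely many registers and on a memory $M$ indexed by words. Each register and memory location holds a word. In the following instructions, $r$ is a register and each of $y,z$ is a register or a constant word.
\begin{itemize}
\item $r \leftarrow y \diamond z$, where $\diamond$ is any binary bitwise Boolean operation, or addition or subtraction modulo $2^n$.
\item $r \leftarrow y \ll z$ and $r \leftarrow y \gg z$, with values $2^z y \bmod 2^n$ and $\lfloor y/2^z \rfloor$.
\item $r \leftarrow M[y]$ and $M[y] \leftarrow z$.
\item Jump to a specified instruction if $y<z$, or if $y=z$.
\item Halt with output $y$.
\end{itemize}
Initially one register holds the input $x$ and the others hold 0. A program of \emph{table width} $a$, where $1 \leq a \leq n$, also specifies arbitrary initial contents for the locations below $2^a$. All other locations initially hold 0.
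\end{definition}

A program runs in \emph{time} $t \geq 1$ if it executes at most $t$ instructions before halting, on every input under consideration. We impose no uniformity in $n$. Signed comparisons, arithmetic shifts and rotations can each be simulated in constant time. A \emph{broadword chain} is a program without jumps or memory accesses, in which every shift amount is a constant.

\subsection{Terms and Decision Trees}

We first separate the arithmetic of a program from its control flow. \emph{Terms} are given by the grammar
\[
T,U \;::=\; x \;\mid\; c \;\mid\; T \diamond U \;\mid\; T \ll s ,
\]
where $c$ is a word, $\diamond$ is as above, and $s$ is an integer with $|s| \leq n$. A term denotes a function $T(x)$ on words. Negative $s$ gives a right shift: for $0 \leq p<n$, bit $p$ of $T \ll s$ is bit $p-s$ of $T$. The terms $x$ and $c$ have \emph{depth} 0, and each operation adds one to the largest depth of its arguments. The output of a broadword chain of $t$ steps is denoted by a term of depth at most $t$.

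\begin{definition}
Let $1 \leq b \leq n$. A \emph{$(d,h,b)$-tree} is a rooted tree of height at most $h$, whose nodes are labelled by terms of depth at most $d$. Each internal node has children numbered $0,\ldots,2^b-1$. On input $x$ we start at the root, and move from an internal node labelled $T$ to its child numbered $T(x) \bmod 2^b$. At a leaf labelled $T$, the output is $T(x)$.
\end{definition}

\begin{proposition}\label{prop:tree}
Suppose a program of table width $a$ runs in time $t$ on a set $X$ of inputs, and let $b=\max(a,\lceil \log n \rceil)$. Then some $(t+4,2t^2,b)$-tree has the same outputs on $X$.
\end{proposition}
\begin{proof}
We execute the program symbolically. After $i$ instructions, the current node of the tree will determine the next instruction. It will also determine a term of depth at most $i$ for each register, and for the address and value of each store performed so far.

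For two such terms $U$ and $V$, the bit $[U<V]$ is the final borrow in $U-V$. It is denoted by
\[
\bigl((\neg U \band V) \bor ((\neg U \bor V) \band (U-V))\bigr) \ll (1-n).
\]
This has depth at most $i+4$, since $\neg U \band V$ and $\neg U \bor V$ are single bitwise operations. So one node can test $U<V$, and two can test $U=V$. We treat the next instruction as follows.
\begin{itemize}
\item An operation $\diamond$ or a store needs no node. A jump needs at most two.
\item For a shift, we test whether the amount is less than $n$. If it is not, the result is 0. If it is, we branch on its low $b$ bits, and in each branch the amount is a constant.
\item For a load, we compare the address with those of the earlier stores, latest first, and use the stored term at the first match. If there is no match, we test whether the address is less than $2^a$ (which is automatic if $a=n$). If it is not, the result is 0. If it is, we branch on its low $b$ bits, and in each branch the result is a constant. This uses at most $2i+2 \leq 2t$ nodes.
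\item A halt gives a leaf.
\end{itemize}
A branch followed by no input in $X$ is ended with an arbitrary leaf. Each path has at most $2t^2$ internal nodes. \qed
\end{proof}

\section{Terms as Cascades}

We next interpret a term as a device which produces the bits of its value one at a time. Each operation becomes a one-bit storage cell, which receives commands from the devices for its arguments. Shifts are absorbed by running those devices earlier or later.

\begin{definition}
Let $I$ be a finite interval of integers, called \emph{times}. A \emph{cascade} over $I$ is a finite rooted tree whose internal nodes each have two ordered children. The leaves are \emph{sources} and the internal nodes are \emph{cells}. For each time $p \in I$, it specifies:
\begin{itemize}
\item for each source, a constant bit or one of the input bits $x_0,\ldots,x_{n-1}$;
\item for each cell, an \emph{output function} $o_p : \{0,1\}^3 \to \{0,1\}$ and a \emph{command function} $\kappa_p : \{0,1\}^2 \to \{0,1,\keep\}$.
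\end{itemize}
A \emph{state} assigns a stored bit to each cell.
\end{definition}

An input and an initial state determine a run. At time $p$, each source emits its specified bit. A cell which stores $\sigma$, and whose children emit $y$ and $z$, emits $o_p(y,z,\sigma)$. If $\kappa_p(y,z)=\keep$, it still stores $\sigma$ at time $p+1$. Otherwise it is \emph{written}, and stores $\kappa_p(y,z)$ at time $p+1$. The \emph{final state} is the state after the last time in $I$.

Note that the command does not depend on $\sigma$. This restriction is essential: one cell able to negate its contents could compute parity.

The \emph{depth} of a cascade is the height of its tree. A cascade of depth at most $d$ has at most $2^d$ sources and at most $2^d-1$ cells. We will often use the following immediate property.

\paragraph{Locality} The bits emitted by the root during an interval of times are determined by the state at the start of that interval and the bits emitted by the sources during it.

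\medskip
We say that a source has \emph{offset} $s$ if it emits $x_{p+s}$ at every time $p$.

\begin{proposition}\label{prop:cascade}
For each term $T$ of depth at most $d$, there is a cascade of depth at most $d$ over $[-dn,(d+1)n)$ such that:
\begin{enumerate}[(i)]
\item in the run from the all-zero state, the root emits $T(x)_p$ at each time $p$;
\item each source either has an offset or emits only constants.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove a more general statement by induction on $T$. For each integer $k$ and each finite interval $I \supseteq [k-dn,k+(d+1)n)$, there is a cascade over $I$ of depth at most $d$, satisfying (ii), whose root emits $T(x)_{p-k}$ at time $p$ in the run from the all-zero state.

If $T$ is $x$ or a constant, we use a single source. Otherwise the root is a cell. At times outside $[k,k+n)$ it emits 0 and has command $\keep$, so it stores 0 at time $k$. At times inside this window it behaves as follows.
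\begin{itemize}
\item If $T=U \diamond V$ with $\diamond$ bitwise, its children are the cascades for $(U,k)$ and $(V,k)$. It emits $y \diamond z$, with command $\keep$.
\item If $T=U+V$, it has the same children and emits $y \oplus z \oplus \sigma$. The command is $z$ if $y=z$, and $\keep$ otherwise. Thus it stores the carry.
\item If $T=U-V$, it has the same children and emits $y \oplus z \oplus \sigma$. The command is $z$ if $y \neq z$, and $\keep$ otherwise. Thus it stores the borrow.
\item If $T=U \ll s$, its first child is the cascade for $(U,k+s)$, which exists over $I$ because $|s| \leq n$. Its second child is a source emitting 0. It emits $y$, with command $\keep$. \qed
\end{itemize}
\end{proof}

We call this \emph{the cascade of $T$}, and always start it in the all-zero state.

\section{The Adversary Value of a Cascade}

We now assign a numerical cost to functions of the input. We will see that parity has cost at least $n$, while the cost of anything computed in $o(\log n)$ steps with a small table is at most $n^{1/2+o(1)}$.

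\subsection{Cost}

\begin{definition}
Let $F$ be a function from $\{0,1\}^n$ to any set. A \emph{solution} for $F$ of size $C$ consists of vectors $u_{x,i}$ and $v_{x,i}$ in a real Euclidean space, for $x \in \{0,1\}^n$ and $0 \leq i<n$, such that for all $x$ and $y$,
\[
\sum_{i \,:\, x_i \neq y_i} \langle u_{x,i},v_{y,i} \rangle = [F(x) \neq F(y)],
\qquad \sum_i \|u_{x,i}\|^2 \leq C,
\qquad \sum_i \|v_{x,i}\|^2 \leq C .
\]
We write $\cost(F)$ for the infimum of the sizes of solutions.
\end{definition}

This is the version of the adversary bound used in \cite{LMRSS}. A finite infimum is attained, since the Gram matrices of solutions of a given size form a compact set. The rules below are standard, and we include their proofs.

\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}[(i)]
\item A constant function has cost 0, and an input bit has cost at most 1.
\item If $\cost(F) \leq C$, and $\cost(G_z) \leq D$ for each value $z$ of $F$, then $x \mapsto (F(x),G_{F(x)}(x))$ has cost at most $C+D$.
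\item If $\phi$ takes values in $\{0,1\}$, then $\cost(\phi \circ F) \leq \cost(F)$.
\item If $f$ and $g$ are Boolean functions of cost at most $C$, then $\cost(f \vee g) \leq \sqrt2\,C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We indicate by a superscript the function to which a solution belongs, and write $\be_z$ for orthonormal vectors.

For (i), take all vectors to be zero, except that for the bit $x_j$ we take $u_{x,j}=v_{x,j}=1$.

For (ii), with $z=F(x)$, take $u_{x,i}=u^F_{x,i} \oplus (\be_z \otimes u^{G_z}_{x,i})$, and define $v_{x,i}$ in the same way. The sum for the pair $x,y$ is
\[
[F(x) \neq F(y)]+[F(x)=F(y)]\,[G_z(x) \neq G_z(y)],
\]
as required, and the squared norms add.

For (iii), let $f=\phi \circ F$ and take $u_{x,i}=u^F_{x,i} \otimes \be_{f(x)}$ and $v_{x,i}=v^F_{x,i} \otimes \be_{1-f(x)}$. The sum is $[F(x) \neq F(y)]\,[f(x) \neq f(y)]=[f(x) \neq f(y)]$, and the norms are unchanged.

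For (iv), let $k=f \vee g$ and define
\[
w_{x,i}=\begin{cases}
2^{-1/4}\,(u^f_{x,i} \oplus u^g_{x,i}) & \text{if } k(x)=0,\\
2^{1/4}\,(v^f_{x,i} \oplus 0) & \text{if } f(x)=1,\\
2^{1/4}\,(0 \oplus v^g_{x,i}) & \text{if } f(x)=0 \text{ and } g(x)=1.
\end{cases}
\]
In each case $\sum_i \|w_{x,i}\|^2 \leq \sqrt2\,C$. If $k(x)=0$ and $k(y)=1$, then $\sum_{i : x_i \neq y_i}\langle w_{x,i},w_{y,i}\rangle=1$, and this expression is symmetric in $x$ and $y$. So we may take $u_{x,i}=w_{x,i} \otimes \be_{k(x)}$ and $v_{x,i}=w_{x,i} \otimes \be_{1-k(x)}$. \qed
\end{proof}

By (ii), the cost of a tuple of functions is at most the sum of their costs. By (ii) and (iii), Boolean functions $g_z$ satisfy the \emph{branching rule}
\begin{equation}\label{eq:branch}
\cost\bigl(x \mapsto g_{F(x)}(x)\bigr) \leq \cost(F)+\max_z \cost(g_z).
\end{equation}
It will be important that the number of values of $F$ plays no part here.

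For lower bounds we use the argument of Khrapchenko \cite{Khr} and Ambainis \cite{Amb}. Two words are \emph{neighbours} if they differ in exactly one bit.

\begin{lemma}\label{lem:lower}
Let $X$ and $Y$ be nonempty sets of words with $f(x) \neq f(y)$ for all $x \in X$ and $y \in Y$. If $X \times Y$ contains $E$ pairs of neighbours, then $\cost(f) \geq E/\sqrt{|X|\,|Y|}$.
\end{lemma}
\begin{proof}
Take a solution of size $C$. If such a pair $x,y$ differs in bit $i$, then $\langle u_{x,i},v_{y,i}\rangle=1$. The pair is determined by $(x,i)$, and also by $(y,i)$. Summing over the pairs and applying the Cauchy--Schwarz inequality gives $E \leq \sqrt{C|X|}\sqrt{C|Y|}$. \qed
\end{proof}

\subsection{The Cost of the State}

\begin{theorem}\label{thm:cascade}
Consider a cascade of depth at most $d$ over an interval of at most $2^\ell$ times, with any fixed initial state. Its final state, as a function of the input, has cost at most
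\[
7^d \binom{d+\ell}{d}\, 2^{\ell/2}.
\]
\end{theorem}

Informally, we halve the interval and first find the state at the midpoint of every cell \emph{except the root}. This is a problem of smaller depth. Once it is solved, whether the root is ever written is a disjunction of two problems of half the length, which costs a factor of $\sqrt2$. The final contents of the root are then found by examining just one of the halves.

\begin{proof}
Let $S(d,\ell)$ be the supremum of the costs in the statement. For $d \geq 1$, consider those cascades in the statement whose root is a cell, with any initial state. Let $\wrt(x)$ be 1 if the root is written at some time and 0 otherwise, and let $\val(x)$ be the bit it finally stores. Let $W(d,\ell)$ and $V(d,\ell)$ be the suprema of the costs of $\wrt$ and $\val$ respectively.

A cascade of depth 0 has only one state, so $S(0,\ell)=0$. Any other state consists of the states of the two subcascades together with the bit at the root. Hence
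\begin{equation}\label{eq:S}
S(d,\ell) \leq 2S(d-1,\ell)+V(d,\ell).
\end{equation}
At a single time, at most $2^d$ input bits are read, so $W(d,0) \leq 2^d$ and $V(d,0) \leq 2^d$.

Now split an interval of at most $2^{\ell+1}$ times into an earlier and a later part, each of at most $2^\ell$ times. Let $Z(x)$ be the pair of states of the two subcascades after the earlier part, so that $\cost(Z) \leq 2S(d-1,\ell)$. Let $\wrt'$ and $\val'$ be the functions above for the earlier part. For each value $z$ of $Z$, let $\wrt_z$ and $\val_z$ be those for the later part, when the subcascades start in $z$ and the root starts with 0. These are defined on all inputs.

The commands given to the root do not depend on the bit it stores. So, writing $z=Z(x)$, we have
\[
\wrt(x)=\wrt'(x) \vee \wrt_z(x),
\qquad
\val(x)=\begin{cases} \val_z(x) & \text{if } \wrt_z(x)=1,\\ \val'(x) & \text{otherwise.}\end{cases}
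\]
We apply (\ref{eq:branch}) to $Z$. We then apply Lemma \ref{lem:rules}(iv) in the first equation, and (\ref{eq:branch}) to $\wrt_z$ in the second, obtaining
\begin{align}
W(d,\ell+1) &\leq 2S(d-1,\ell)+\sqrt2\,W(d,\ell), \label{eq:W}\\
V(d,\ell+1) &\leq 2S(d-1,\ell)+W(d,\ell)+V(d,\ell). \label{eq:V}
\end{align}

We solve these recurrences by induction on $d$. Suppose the theorem holds for $d-1$, and set
\[
B(\ell)=2^d+\sqrt2 \cdot 7^{d-1}\binom{d-1+\ell}{d}.
\]
Then $B(0)=2^d$. By Pascal's rule and the inductive hypothesis,
\[
2S(d-1,\ell) \leq \bigl(B(\ell+1)-B(\ell)\bigr)\,2^{(\ell+1)/2}.
\]
Induction on $\ell$ using (\ref{eq:W}) gives $W(d,\ell) \leq B(\ell)\,2^{\ell/2}$. Let $\gamma=1+\sqrt2$, so that $(1+\gamma)/\sqrt2=\gamma$. Induction on $\ell$ using (\ref{eq:V}) gives $V(d,\ell) \leq \gamma B(\ell)\,2^{\ell/2}$, since
\[
\frac{V(d,\ell+1)}{2^{(\ell+1)/2}} \leq B(\ell+1)-B(\ell)+\frac{1+\gamma}{\sqrt2}\,B(\ell) \leq \gamma B(\ell+1).
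\]
Finally, we substitute into (\ref{eq:S}) and use $2^d \leq 2 \cdot 7^{d-1}$:
\[
\frac{S(d,\ell)}{2^{\ell/2}} \leq 7^{d-1}\left((2+2\gamma)\binom{d-1+\ell}{d-1}+\sqrt2\,\gamma\binom{d-1+\ell}{d}\right).
\]
Both $2+2\gamma$ and $\sqrt2\,\gamma$ are less than 7, so this is at most $7^d\binom{d+\ell}{d}$. \qed
\end{proof}

\subsection{The Cost of a Program}

\begin{proposition}\label{prop:treecost}
Let $d \geq 1$ and $\ell=\lceil \log(dn) \rceil$. The least significant bit of the output of a $(d,h,b)$-tree has cost at most $(h+1)\,C$, where
\[
C=7^d\binom{d+\ell}{d}\,2^{\ell/2}+2^d b .
\]
\end{proposition}
\begin{proof}
Let $T$ label the root. Let $F(x)$ consist of the state of the cascade of $T$ at time 0, together with the input bits read by its sources at times $0,\ldots,b-1$. The first component is the final state of a run over $[-dn,0)$, and the second is a fixed tuple of at most $2^d b$ input bits. So $\cost(F) \leq C$ by Theorem \ref{thm:cascade}. By locality, $F(x)$ determines $T(x) \bmod 2^b$.

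We now use induction on $h$. If the root is a leaf, Lemma \ref{lem:rules}(iii) applies. Otherwise $F(x)$ determines the child to be visited, and we apply (\ref{eq:branch}) and the inductive hypothesis for the subtrees. \qed
\end{proof}

For $\delta>0$, define $\theta(\delta)=\delta \log\bigl(7\mathrm{e}(1+1/\delta)\bigr)$. Observe that $\theta(\delta)>\delta$, and that $\theta(\delta) \to 0$ as $\delta \to 0$. Also $\theta(1/17)<1/2$, because $126\,\mathrm{e}<343<2^{17/2}$.

\begin{theorem}\label{thm:program}
Fix $\delta>0$. Suppose a program of table width $a$ runs in time $t \leq \delta \log n$ on all inputs. Let $f$ be the least significant bit of its output, and $b=\max(a,\lceil\log n\rceil)$. Then
\[
\cost(f) \leq n^{1/2+\theta(\delta)+o(1)}+48\,t^2\,2^t\,b ,
\]
where the term $o(1)$ depends only on $n$ and $\delta$. In particular, if $a \leq \sqrt n$ then $\cost(f) \leq n^{1/2+\theta(\delta)+o(1)}$.
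\end{theorem}
\begin{proof}
We apply Propositions \ref{prop:tree} and \ref{prop:treecost}, with $d=t+4$ and $h+1 \leq 3t^2$. The second summand of $C$ contributes at most $48\,t^2 2^t b$. The first summand increases with $d$, so in bounding it we may take $d=\lfloor \delta\log n \rfloor+4$. Then $\ell=(1+o(1))\log n$, and
\[
7^d\binom{d+\ell}{d} \leq \bigl(7\mathrm{e}(1+\ell/d)\bigr)^d=n^{\theta(\delta)+o(1)} .
\]
Since $3t^2\,2^{\ell/2} \leq n^{1/2+o(1)}$, the first claim follows. The second follows from $\delta<\theta(\delta)$. \qed
\end{proof}

\section{Sideways Addition and Parity}

We can now answer (Q1) and (Q2), for the full machine as well as for broadword chains.

\begin{theorem}\label{thm:count}
For all sufficiently large $n$, a program of table width $a \leq \sqrt n$ which computes $\nu x$ or $\nu x \bmod 2$ takes more than $\frac1{17}\log n$ steps on some input. Uniformly for $1 \leq a \leq n$, the optimal time for each of these functions is $\Theta(1+\log(n/a))$.
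\end{theorem}

\subsection{The Lower Bound}

For either function, the least significant bit of the output is the parity of $x$. Apply Lemma \ref{lem:lower} to the words of even and of odd parity. Each set has $2^{n-1}$ elements and there are $n2^{n-1}$ pairs of neighbours, so parity has cost at least $n$.

Suppose the program runs in time $t \leq \frac1{17}\log n$. Since $\theta(1/17)<1/2$ and $t^2 \leq \frac98 2^t$ for integers $t \geq 1$, Theorem \ref{thm:program} gives
\[
n \leq o(n)+54 \cdot 4^t\,b .
\]
Hence $n \leq 64 \cdot 4^t\,b$ for large $n$. So every program for either function satisfies
\[
t>\tfrac1{17}\log n \qquad\text{or}\qquad t \geq \tfrac12\log(n/b)-3 .
\]
If $a \leq \sqrt n$ and $n$ is large, the second alternative implies the first. If $a>\sqrt n$ and $n$ is large, then $b=a$. As $t \geq 1$, in both cases $t=\Omega(1+\log(n/a))$.

\subsection{The Upper Bound}

Recall the usual algorithm \cite{Knu}. After round $i$, each field of $2^i$ consecutive bits holds the number of ones originally in that field. A round adds adjacent fields in pairs, using one shift, two masks and one addition. This computes $\nu x$ in $O(\log n)$ broadword steps.

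To make use of a table, let $j=\lceil\log(2n/a)\rceil$ and let $w$ be the power of two with $2j+2 \leq w<4j+4$. If $a<2w$ then $a=O(\log n)$, and the usual algorithm suffices.

Otherwise, we run it for $\log w$ rounds, obtaining $\lceil n/w \rceil$ fields which each hold a number at most $w$. We then fold the word $j$ times: when $k$ fields remain, we add the upper $\lfloor k/2 \rfloor$ of them to the lower $\lceil k/2 \rceil$, in a constant number of steps. No field overflows, since $w2^j<2^w$. The remaining fields occupy at most $n/2^j+w \leq a$ bits, so one table access gives their sum $\nu x$. The total time is $O(j)$, and one further step gives the parity. Theorem \ref{thm:count} is thus proved.

\subsection{Thresholds and Divisibility}

\begin{proposition}
Fix $\varepsilon>0$ and an odd integer $m \geq 3$. For programs of table width at most $\sqrt n$, each of the following predicates has complexity $\Theta(\log n)$:
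\begin{enumerate}[(i)]
\item $\nu x \geq k$, for any integer $k$ with $n^\varepsilon \leq k \leq n-n^\varepsilon$;
\item $m$ divides $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), let $X$ and $Y$ be the words with $k$ and with $k-1$ ones. There are $k|X|=(n-k+1)|Y|$ pairs of neighbours. By Lemma \ref{lem:lower}, the cost is at least $\sqrt{k(n-k+1)} \geq \sqrt{n^{1+\varepsilon}/2}$.

For (ii), let $X$ be the multiples of $m$ and $Y$ the other words. Every neighbour of a word in $X$ lies in $Y$, and $|X| \geq 2^n/m$. So the cost is at least $n/\sqrt m$.

In both cases, Theorem \ref{thm:program} excludes time $\delta\log n$ for large $n$, once $\theta(\delta)<\min(\varepsilon,1)/2$.

The upper bound in (i) follows by computing $\nu x$. For (ii), let $r$ be the order of 2 modulo $m$, and let $\mu_i$ be the word with ones at the positions congruent to $i$ modulo $r$. Then $x \equiv \sum_{i<r} 2^i\,\nu(x \band \mu_i) \pmod m$. This sum has $O(\log n)$ bits, so long division reduces it modulo $m$ in $O(\log n)$ steps. \qed
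\end{proof}

In particular, computing $\lfloor x/3 \rfloor$ requires $\Omega(\log n)$ steps, since two more additions and a comparison decide divisibility by 3.

\subsection{Average-Case Hardness}

The next result is the only lower bound for which we need quantum algorithms. We use two published theorems.
\begin{itemize}
\item Every Boolean function $f$ is computed, with error probability at most $1/3$ on each input, by a quantum algorithm making $O(\cost(f))$ queries \cite{Rei,LMRSS}.
\item The acceptance probability of a quantum algorithm making $q$ queries is a real polynomial of degree at most $2q$ in the input bits \cite{BBCMW}.
\end{itemize}

\begin{proposition}
For each $0<\varepsilon<1/2$ there is $\delta>0$ such that the following holds for large $n$. A program of table width at most $\sqrt n$, running in time $\delta\log n$ on all inputs, outputs $\nu x \bmod 2$ on at most a fraction $\frac12+2^{-n^{1/2-\varepsilon}}$ of them.
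\end{proposition}
\begin{proof}
Choose $\delta$ with $\theta(\delta)<\varepsilon$. Let $f$ be the least significant bit of the output, and $r=\lceil n^{1/2-\varepsilon} \rceil$. Repeat the quantum algorithm for $f$ a total of $O(r)$ times and take the majority. We obtain a polynomial $Q$ of degree $O(r\,\cost(f))$ with $|Q(x)-f(x)| \leq 2^{-r}$ for all $x$. By Theorem \ref{thm:program} its degree is less than $n$, so it is orthogonal to $\chi(x)=(-1)^{\nu x}$ under the uniform distribution. Hence $|\mathbb{E}[f\chi]| \leq 2^{-r}$. The fraction of inputs on which $f$ agrees with parity is $\frac12-\mathbb{E}[f\chi]$. \qed
\end{proof}

By fixing the random choices, we see that randomised programs with bounded error also need $\Omega(\log n)$ steps for parity.

\section{The Most Significant Bit}

We next turn to (Q3). The index $\lambda x$ can be computed in $O(\log\log n)$ steps without a table \cite{BMM,Knu}, and one more shift gives $2^{\lambda x}$. We show that this is optimal.

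\begin{theorem}\label{thm:msb}
If a $(d,h,b)$-tree outputs $2^{\lambda x}$ for every nonzero word $x$, then
\[
\log(n/b)<(2^d+1)\bigl((2h+1)2^d+1\bigr).
\]
Consequently, for fixed $\varepsilon>0$, a program of table width at most $n^{1-\varepsilon}$ needs at least $(\frac12-o(1))\log\log n$ steps to compute $2^{\lambda x}$.
\end{theorem}

The second claim follows from the first and Proposition \ref{prop:tree}, which together give $\log(n/b)=O(t^2 4^t)$. To prove the first, we define
\[
m=2^{(2h+1)2^d}, \qquad L=2^d+1, \qquad g_j=b\,(2m)^j \quad (0 \leq j \leq L),
\]
and suppose for a contradiction that $g_L \leq n$.

Informally, a cascade must decide whether the one at the current position is the last. Suppose the input ends with up to $m$ clusters of ones, spaced $g_j$ apart. A source with a small offset has not yet seen the next cluster. A source with a large offset passed all of the clusters earlier, and the state is too small to record how many there were. There are too few sources to provide an intermediate offset at each of the $L$ scales. However, a program can choose its shifts after inspecting the input, so we need a single distribution which has this structure at every scale.

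\subsection{Inputs with Many Scales}

An \emph{address of level $j$}, for $0 \leq j \leq L$, is a sequence $\alpha=(\alpha_{L-1},\ldots,\alpha_j)$ of digits in $\{0,\ldots,m-1\}$. The empty address has level $L$, and we write $\alpha \cdot i$ for the result of appending the digit $i$. Define $\pos(\alpha)=\sum_{i=j}^{L-1}\alpha_i g_i$. We have
\begin{equation}\label{eq:span}
\sum_{i<j}(m-1)g_i=\frac{m-1}{2m-1}\,(g_j-b)<\frac{g_j}{2}.
\end{equation}
So the extensions of an address $\alpha$ of level $j$ have positions in $[\pos(\alpha),\pos(\alpha)+g_j/2)$. In particular, the positions of the addresses of level 0 are multiples of $b$ in $[0,n)$, and increase strictly in lexicographic order.

\begin{definition}
A \emph{labelling} $K$ assigns a number $K(\alpha) \in \{1,\ldots,m\}$ to every address of positive level. The empty address \emph{survives}, and $\alpha \cdot i$ survives if $\alpha$ survives and $i<K(\alpha)$. The word $x(K)$ has ones exactly at the positions of the surviving addresses of level 0.
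\end{definition}

Appending zeros preserves survival. So each surviving address has a surviving extension of level 0, and $x(K) \neq 0$.

Fix $j$ with $0 \leq j<L$. Given $K$, let $\alpha$ be the lexicographically last surviving address of level $j+1$. The \emph{$j$-family} of $K$ consists of the $m$ labellings which agree with $K$ except possibly at $\alpha$. Since $\alpha$ depends only on labels at levels greater than $j+1$, it is the same for all of them. Thus, for each $j$, the $j$-families partition the set of labellings.

\begin{lemma}\label{lem:family}
Consider a $j$-family with address $\alpha$, and let $P=\pos(\alpha)$ and $g=g_j$. Let $x^i$ be the word given by the member with $K(\alpha)=i$. Then:
\begin{enumerate}[(i)]
\item $P+(i-1)g \leq \lambda x^i<P+(i-\frac12)g$;
\item if $i<i'$, the words $x^i$ and $x^{i'}$ agree outside $[P+ig,P+mg)$.
\end{enumerate}
\end{lemma}
\begin{proof}
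When $K(\alpha)=i$, the last surviving address of level 0 extends $\alpha \cdot (i-1)$. Raising $K(\alpha)$ from $i$ to $i'$ affects the survival only of addresses extending one of $\alpha \cdot i,\ldots,\alpha \cdot (i'-1)$. Both claims now follow from (\ref{eq:span}). \qed
\end{proof}

\subsection{Fixing a Leaf}

Although a node of the tree has $2^b$ children, our inputs can reach only a few of them.

\begin{lemma}\label{lem:leaves}
The words $x(K)$ reach at most $2^{2h \cdot 2^d}$ leaves of a $(d,h,b)$-tree.
\end{lemma}
\begin{proof}
Let $T$ label an internal node, and consider its cascade. During the times $0,\ldots,b-1$, a source with offset $s$ reads the positions in $[s,s+b)$. Only one of these is a multiple of $b$, so on the words $x(K)$ it emits at most two different sequences. There are at most $2^d$ sources, and fewer than $2^{2^d}$ states at time 0. By locality, $T(x(K)) \bmod 2^b$ takes at most $2^{2 \cdot 2^d}$ values. The claim follows, as the height is at most $h$. \qed
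\end{proof}

\subsection{Two Indistinguishable Inputs}

By Lemma \ref{lem:leaves}, some leaf is reached by $x(K)$ for at least a fraction $2^{-2h \cdot 2^d}$ of all labellings $K$. Let $T$ be its label, and consider the cascade of $T$.

The $L$ open intervals $(g_j/2,mg_j)$, for $0 \leq j<L$, are disjoint because $mg_j=g_{j+1}/2$. The cascade has fewer than $L$ sources. So we may choose $j$ such that, with $g=g_j$, every offset $s$ satisfies
\[
s \leq g/2 \qquad\text{or}\qquad s \geq mg .
\]

By averaging over the $j$-families, one of them has at least $m\,2^{-2h \cdot 2^d}=2^{2^d}$ members reaching our leaf. We use the notation of Lemma \ref{lem:family} for this family. The cascade has fewer than $2^{2^d}$ states. So there are $i<i'$ such that $x^i$ and $x^{i'}$ both reach the leaf, and give the same state at time $P$.

Let $q=\lambda x^i$, and consider a time $p$ with $P \leq p \leq q$ and a source with offset $s$.
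\begin{itemize}
\item If $s \leq g/2$, then $p+s<P+ig$ by Lemma \ref{lem:family}(i).
\item If $s \geq mg$, then $p+s \geq P+mg$.
\end{itemize}
In either case, the source emits the same bit on both inputs, by Lemma \ref{lem:family}(ii). By locality, $T(x^i)_q=T(x^{i'})_q$. But the tree is correct on both inputs, so the left-hand side is 1, while the right-hand side is 0 because $\lambda x^{i'} \geq P+ig>q$. This contradiction establishes Theorem \ref{thm:msb}.

\section{Variable Shifts}

Finally, we consider (Q4). For $0 \leq x<n$, a broadword chain can compute $c \ll x$ in $O(\log n)$ steps by imitating a barrel shifter. It starts with $y=c$, and for each $j<\lceil\log n\rceil$ it performs
\[
\mu \leftarrow 0-((x \gg j) \band 1), \qquad
y \leftarrow (y \band \neg\mu) \bor ((y \ll 2^j) \band \mu).
\]
We show that, for almost all $c$, this cannot be improved by more than a constant factor.

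\begin{theorem}\label{thm:shift}
For large $n$, all but a fraction $2^{-n/3}$ of the words $c$ have the following property. Every broadword chain which computes $c \ll x$ for all $0 \leq x<n$ has more than $\frac12\log n-\log\log n-2$ steps.
\end{theorem}

We cannot simply count chains, since a single constant in a chain can contain $c$. Instead we count their behaviours in a short interval of time, in the style of Nechiporuk \cite{Nec}. We choose inputs for which this interval displays disjoint parts of $c$. A similar selection of rows from a Toeplitz matrix is used by Goldreich and Tal \cite{GT}.

\begin{proof}
Let $r=\lfloor\sqrt n\rfloor$ and $J=[r(r-1),r^2)$. For $0 \leq i<r$, the bits of $c \ll ir$ at the positions in $J$ are the bits of $c$ at the positions in $[r(r-1-i),r(r-i))$. Together, these $r$ strings determine $c \bmod 2^{r^2}$.

Let $d=\lfloor \frac12\log n-\log\log n-2 \rfloor$, and suppose $c$ has a chain of at most $d$ steps. Its output is denoted by a term of depth at most $d$. By locality, the $r$ strings are determined by the following data about the cascade of this term.
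\begin{itemize}
\item The shape of its tree. This takes at most $2^{d+1}$ bits, one for each node in preorder.
\item The specification of each source at each time in $J$. Each takes $\lceil\log(n+2)\rceil$ bits.
\item The two functions of each cell at each time in $J$. There are $2^8 \cdot 3^4<2^{15}$ choices for each pair.
\item The state at the start of $J$, for each of the $r$ inputs $ir$. Each takes at most $2^d$ bits.
\end{itemize}
For large $n$, the total number of bits is at most
\[
r\,2^d\bigl(\lceil\log(n+2)\rceil+18\bigr) \leq 2\sqrt n\;2^d\log n \leq n/2 .
\]
So $c \bmod 2^{r^2}$ takes at most $2^{n/2}$ values as $c$ ranges over the words having such a chain. These words form a fraction at most $2^{n/2-r^2} \leq 2^{-n/3}$ of all words. \qed
\end{proof}

\section{Further Directions}

We have determined the complexity of each of the four problems up to a constant factor. Several related questions are not settled by our arguments.
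\begin{itemize}
\item Parity can be computed in $2\log n+O(1)$ broadword steps, and we have made no attempt to optimise the constant $\frac1{17}$. What is the true leading constant?
\item Without shifts, Petersen \cite{Pet1} computes $\nu x$ in $O(\log^2 n)$ steps. Theorem \ref{thm:count} raises the lower bound for that instruction set to $\Omega(\log n)$, but a gap remains.
\item Theorem \ref{thm:shift} does not exhibit a hard constant $c$. It would be interesting to find an explicit one.
\item Every Boolean function has cost at most $n$, so Theorem \ref{thm:program} cannot give a superlogarithmic bound. Is there an explicit predicate on one word which needs $\omega(\log n)$ steps?
\end{itemize}

\end{document}
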